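\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{An algorithmic extension of a theorem of P\'osa on hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of P\'osa, a graph on $n\geq 3$ vertices is hamiltonian if for each $1\leq j<n/2$ it has fewer than $j$ vertices of degree at most $j$. Jansen, Kozma and Nederlof proved that hamiltonicity is fixed-parameter tractable for graphs that narrowly miss Dirac's condition, and asked for an extension to P\'osa's condition.

We give such an extension. If for each $j<n/2$ at most $j+k$ vertices have degree at most $j$, then hamiltonicity can be decided in time $2^{O(k)}n^{O(1)}$. Under standard complexity assumptions the dependence on $k$ is optimal and there is no polynomial kernel. The algorithm rests on a stability version of P\'osa's theorem: every such graph can be reduced in polynomial time to the union of a threshold graph and a graph of pathwidth $O(k)$.

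\medskip\noindent
{\bf Mathematics Subject Classification:} 05C45, 05C85, 68Q27.\\
{\bf Keywords:} Hamiltonian cycles, degree sequences, stability, parameterized algorithms.
\end{abstract}

\section{Introduction}

All graphs are simple and have $n\geq 3$ vertices. We write $N(v)$ for the neighborhood of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. For a vertex set $A$, let $N(A)=\bigcup_{v\in A}N(v)$, and let $\nu(A)$ be the size of a largest matching in $G[A]$. For disjoint sets $A$ and $B$, let $\nu(A,B)$ be the size of a largest matching between them.

Dirac~\cite{Dirac} proved that a graph with minimum degree at least $n/2$ is hamiltonian. P\'osa showed that almost half of the vertices may have smaller degrees.

\begin{thm}[P\'osa~\cite{Posa}]\label{Posa}
If for every integer $1\leq j<n/2$ an $n$-vertex graph $G$ has fewer than $j$ vertices of degree at most $j$, then $G$ is hamiltonian.
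\end{thm}

Two constructions show that this is sharp. Let $1\leq d\leq n/2-1$. The graph $H_{n,d}$ consists of a clique on $n-d$ vertices and $d$ independent vertices, all joined to the same $d$ vertices of the clique. The graph $K'_{n,d}$ consists of two cliques, on $n-d$ and $d+1$ vertices, with one common vertex. Both graphs are nonhamiltonian and have exactly $d$ vertices of degree less than $n/2$, all of degree $d$.

F\"uredi, Kostochka and Luo~\cite{FKL} classified the nonhamiltonian graphs of given minimum degree that have nearly as many cliques as $H_{n,d}$. They first add edges until the graph is maximal nonhamiltonian. The result is a clique together with a set of vertices of small degree. They then study the common and the private neighbors of this set, using hamiltonian paths whose ends have degree sum $n-1$.

Stability questions have an algorithmic counterpart: can one decide efficiently whether a graph that nearly satisfies a sufficient condition is hamiltonian? For minimum degree $n/2-k$ with $k$ fixed, H\"aggkvist~\cite{Hag} gave a polynomial algorithm. Jansen, Kozma and Nederlof made the degree of the polynomial independent of $k$.

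\begin{thm}[Jansen, Kozma and Nederlof~\cite{JKN}]\label{JKN}
Hamiltonicity of an $n$-vertex graph can be decided in time $2^{O(k)}n^{O(1)}$ if\\
(a) all but at most $k$ vertices have degree at least $n/2$, or\\
(b) all vertices have degree at least $n/2-k$.\\
In case (a) the problem has a kernel with $O(k)$ vertices.
\end{thm}

Fomin, Golovach, Sagunov and Simonov~\cite{FGSS} proved a common generalization of the two algorithms, in which all but $k$ vertices have degree at least $n/2-k$. In all these results only $k$ vertices may have degree far below $n/2$. It was asked in~\cite{JKN} whether Theorem~\ref{JKN} extends to the degree sequence conditions of P\'osa and of Chv\'atal~\cite{Chv}, which allow linearly many such vertices.

In this paper we answer the question for P\'osa's condition with $k$ exceptional vertices. We follow the saturation method of~\cite{FKL}. An algorithm cannot test whether adding an edge creates a hamiltonian cycle. We show that it can nevertheless certify enough harmless edges to force a usable structure. The first rule of this kind is the closure of Bondy and Chv\'atal~\cite{BC}; for tough graphs, a closure below the threshold $n$ was studied by Ho\`ang and Robin~\cite{HR}.

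\section{Results}

Let $k\geq 1$ be an integer. Call an $n$-vertex graph {\em $k$-P\'osa} if for every integer $0\leq j<n/2$ it has at most $j+k$ vertices of degree at most $j$. Equivalently, its degrees $d_1\leq\dots\leq d_n$ satisfy
\[
d_i\geq \min\{i-k,\,n/2\}\qquad\text{for all } i.
\]
This property is preserved when edges are added.

\begin{thm}\label{main}
There is a deterministic algorithm that decides in time $2^{O(k)}n^{O(1)}$ whether an $n$-vertex $k$-P\'osa graph is hamiltonian.
\end{thm}

The graphs in Theorem~\ref{JKN}(a) are $k$-P\'osa. On the other hand, a $1$-P\'osa graph may have about $n/4$ vertices of degree at most $n/4$. For such a graph the parameters in~\cite{JKN,FGSS} are linear in $n$.

\begin{cor}\label{cover}
The least number of paths that partition the vertex set of an $n$-vertex $k$-P\'osa graph can be computed in time $2^{O(k)}n^{O(1)}$.
\end{cor}

We derive Theorem~\ref{main} from a structural result. A {\em layering} of a graph $G$ consists of an ordering $w_1,\ldots,w_n$ of $V(G)$ and a set $C\subseteq V(G)$ such that every vertex of $C$ is adjacent to all later vertices. The edges whose earlier end is in $C$ form a threshold graph. We call the other edges {\em extra}. The layering has {\em width at most $p$} if, for every $i$, the extra edges between $\{w_1,\ldots,w_i\}$ and $\{w_{i+1},\ldots,w_n\}$ contain no matching of size greater than $p$. In this case the extra edges form a graph of pathwidth at most $2p$, as we show in Section~\ref{sec:dp}.

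\begin{thm}\label{struct}
There is a polynomial-time algorithm that, given $k$ and an $n$-vertex $k$-P\'osa graph $G$, returns a graph $G^*$ on at most $n$ vertices and a layering of $G^*$ of width at most $10^{10}k$, such that $G^*$ is hamiltonian if and only if $G$ is.
\end{thm}

We have not tried to optimize the constant. The last result shows that Theorem~\ref{main} is sharp in two ways. In particular, the kernel in Theorem~\ref{JKN}(a) does not extend.

\begin{thm}\label{lower}
Consider hamiltonicity of $k$-P\'osa graphs with parameter $k$.\\
(i) There is no algorithm with running time $2^{o(k)}n^{O(1)}$, unless the Exponential Time Hypothesis fails.\\
(ii) There is no polynomial kernel, unless ${\rm NP}\subseteq{\rm coNP/poly}$.
\end{thm}

We do not settle the question of~\cite{JKN} for Chv\'atal's condition, nor for the variant of P\'osa's condition in which the bound $n/2$ is lowered as well. These are stated in Section~\ref{sec:end}.

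Section~\ref{sec:closed} contains two lemmas on nonedges that can be added to a graph. We prove Theorem~\ref{struct} in Section~\ref{sec:fork}, Theorem~\ref{main} and Corollary~\ref{cover} in Section~\ref{sec:dp}, and Theorem~\ref{lower} in Section~\ref{sec:lower}.

\section{Structural results for closed graphs}\label{sec:closed}

Call a nonedge $uv$ of $G$ {\em safe} if $G$ and $G+uv$ are both hamiltonian or both nonhamiltonian. If $uv$ is not safe, then $G$ is nonhamiltonian and has a hamiltonian path from $v$ to $u$. On such a path, $x^-$ and $x^+$ denote the predecessor and the successor of $x$, and $x\ldots y$ denotes the subpath from $x$ to $y$.

The first lemma collects consequences of the exchange arguments of Ore~\cite{Ore} and P\'osa~\cite{Posa2}.

\begin{lem}\label{path}
Let $G$ be a nonhamiltonian graph with a hamiltonian path $P$ from $v$ to $u$. Set
\[
M:=V(G)-N[u],\qquad t:=|M|-d(v),\qquad X:=\{x^-: x\in N(v)\}.
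\]
Call a component of $P-M$ a {\em run}, and call it {\em long} if it has at least two vertices.\\
(a) $X\subseteq M$ and $|M-X|=t$. Hence every vertex of $N(v)-M$ begins a run, and at most $t$ runs begin outside $N(v)$.\\
(b) Every vertex of $N(X)$ is next on $P$ to a vertex of $M$.\\
(c) The predecessors of the vertices of $N(u)\cap N(v)$ are pairwise nonadjacent.\\
(d) If two long runs begin with $s,b$ and with $s',b'$, where $s$ precedes $s'$ and $s'\in N(v)$, then $b'$ is adjacent to neither $s$ nor $b$.\\
(e) $\nu(M)\leq 3(|M|-|N(v)-M|)$.
\end{lem}

\begin{proof}
If some $x\in X$ is adjacent to $u$, then $v\ldots x\,u\ldots x^+v$ is a hamiltonian cycle. Since $|X|=d(v)$ and $v\in M$, this gives (a).

For (b), let $x\in X$ and $y\in N(x)$. If $x=v$ or $y=x^+$, the claim follows from (a). Otherwise apply (a) to the hamiltonian path $x\ldots v\,x^+\ldots u$. The predecessor of $y$ on this path lies in $M$, and it is one of $y^-$ and $y^+$.

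Let $s,s'\in N(u)\cap N(v)$, where $s$ precedes $s'$. If $s^-$ and $(s')^-$ are adjacent, then $v\ldots s^-(s')^-\ldots s\,u\ldots s'v$ is a hamiltonian cycle. This proves (c).

In (d), both $s$ and $b$ are adjacent to $u$. An edge $bb'$ gives the hamiltonian cycle $v\ldots s\,u\ldots b'b\ldots s'v$, and an edge $sb'$ gives $v\ldots s\,b'\ldots u\,b\ldots s'v$.

For (e), let $q:=|N(v)-M|$, so that $t\leq |M|-q$. By (a) there are at least $q$ runs. The graph $P[M]$ has as many components as there are runs, so it has at most $|M|-q$ edges. By (b), the ends of these edges together with $M-X$ cover all edges of $G[M]$.
\end{proof}

By (a), every nonedge $uv$ with $d(u)+d(v)\geq n$ is safe. A graph with no such nonedge is {\em closed}.

Let $G$ be a closed $k$-P\'osa graph. Let $C$ be the set of its {\em high} vertices, those of degree at least $n/2$, and let $D:=V(G)-C$. Then $C$ is a clique and
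\begin{equation}\label{sizes}
|D|\leq \frac{n-1}2+k,\qquad |C|\geq \frac{n+1}2-k.
\end{equation}
For an integer $j\geq 0$ put $L_j:=\{v\in D: d(v)\leq j\}$. Then $|L_j|\leq j+k$; for $j\geq n/2$ this follows from~\eqref{sizes}.

For $u\in C$ put $M(u):=V(G)-N[u]$, and call $\lambda(u):=|M(u)|$ the {\em level} of $u$. Levels are smaller than $n/2$. Since $G$ is closed,
\begin{equation}\label{level}
M(u)\subseteq L_{\lambda(u)},\qquad\text{and so}\qquad |L_{\lambda(u)}-M(u)|\leq k.
\end{equation}
Put $Y_j:=\{u\in C:\lambda(u)\geq j\}$. By~\eqref{level},
\begin{equation}\label{rigid}
\text{\em every vertex of $Y_j$ has at most $k$ neighbors in $L_j$.}
\end{equation}
Finally, if $v$ has the $i$th largest degree in $M(u)$, then $|L_{d(v)}|\geq\lambda(u)-i+1$. Therefore
\begin{equation}\label{top}
\lambda(u)-d(v)\leq k+i-1.
\end{equation}

In view of~\eqref{rigid}, the vertices of $Y_j$ play the role of the private neighbors in~\cite{FKL}. The next lemma says that a large matching into them yields a safe nonedge.

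\begin{lem}\label{private}
Let $G$ be a closed $k$-P\'osa graph, and let $j$ be the level of some high vertex. Let $\kappa\geq k$ be an integer, and let $W\subseteq D$ be a given set with $|W|\leq\kappa$ such that\\
(i) $D-W$ is independent, or\\
(ii) $D-L_j-W$ is a clique (possibly empty).\\
If $\nu(L_j,Y_j)\geq 100\kappa$, then a safe nonedge can be found in polynomial time.
\end{lem}

\begin{proof}
Take $u\in C$ of level $j$. Let $M:=M(u)$, $Y:=Y_j$ and $\mu:=\nu(M,Y)$. By~\eqref{level}, $\mu\geq 99\kappa$. For $v\in M$ put $e(v):=|N(v)\cap Y|$.

Suppose that $v\in M-W$ and that $uv$ is not safe. Define $P$, $t$, $X$ and the runs as in Lemma~\ref{path}. We claim that
\begin{equation}\label{long}
\text{\em at most $4\kappa$ long runs begin in $N(v)-Y$.}
\end{equation}
In case (i), all neighbors of $v$ in $D$ lie in $W$, so at most $\kappa$ of these runs begin in $D$. The others begin in $C-Y$. Let $s$ be the first vertex of the earliest of them. By Lemma~\ref{path}(d), the second vertex of each later one is in $M(s)-M\subseteq L_j-M$. So there are at most $k+1$ of them.

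In case (ii), the second vertices of all the runs in~\eqref{long} are pairwise nonadjacent, by Lemma~\ref{path}(d). They lie outside $M$, and $V(G)-M$ is covered by two cliques and the set $W\cup(L_j-M)$. So there are at most $2+\kappa+k$ of them. This proves~\eqref{long}.

By Lemma~\ref{path}(b), each vertex of $N(X)\cap Y$ is an end of a run. At most $e(v)+t$ runs begin in $N(v)\cap Y$ or outside $N(v)$. Any other run contains a vertex of $Y$ only if it is long, and then at most one of its ends is in $Y$. Hence
\begin{equation}\label{nbhd}
|N(X)\cap Y|\leq 2e(v)+2t+4\kappa.
\end{equation}
The edges $y^-y$ with $y\in N(v)\cap Y$ form a matching between $M$ and $Y$. Also, $(M-X)\cup(N(X)\cap Y)$ covers all edges between $M$ and $Y$. Thus
\begin{equation}\label{mu}
e(v)\leq\mu\leq 2e(v)+3t+4\kappa.
\end{equation}

Let $v_1,\ldots,v_{9\kappa}$ be the vertices of largest degree in $M-W$, listed by nonincreasing degree. They exist because $|M|\geq\mu$. By~\eqref{top}, we have $j-d(v_1)\leq 2\kappa$ and $j-d(v_i)\leq 11\kappa$ for all $i$. If $2e(v_i)<\mu-37\kappa$ for some $i$, then $uv_i$ is safe by~\eqref{mu}.

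Otherwise we claim that $uv_1$ is safe. If it is not, consider the set $X$ for $v=v_1$. It contains at least $7\kappa$ of the vertices $v_i$. By~\eqref{nbhd} and~\eqref{mu}, $|N(X)\cap Y|\leq 2\mu+8\kappa$. Counting the edges between $X$ and $Y$ with the help of~\eqref{rigid}, we get
\[
7\kappa\cdot\frac{\mu-37\kappa}{2}\leq \kappa(2\mu+8\kappa).
\]
So $3\mu\leq 275\kappa$, which contradicts $\mu\geq 99\kappa$.
\end{proof}

\section{Forks and a proof of Theorem~\ref{struct}}\label{sec:fork}

When $d$ is large, the graph $K'_{n,d}$ has many edges inside $D$ and no safe nonedge. The following definition describes this obstruction in general. A {\em $k$-fork} in a closed $k$-P\'osa graph is a partition $C=U\cup Y$, together with nonadjacent vertices $u\in Y$ and $v\in D$, such that

\smallskip\noindent
(F1) $|D|>|U|+400k$;\\
(F2) $\nu(D,Y)<303k$;\\
(F3) every vertex outside $U$ is nonadjacent to at least $|D|-3k$ other vertices;\\
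(F4) $U\subseteq N(v)$.

\begin{lem}\label{three}
Given a $k$-P\'osa graph $G$, one can in polynomial time find a safe nonedge, or find a layering of width at most $3\cdot10^5k$, or verify that $G$ is closed and find a $k$-fork.
\end{lem}

\begin{proof}
We may assume that $G$ is closed.

\medskip
{\bf Case 1}: $\nu(D)\leq 1300k$. Let $W$ be the vertex set of a maximum matching in $G[D]$. Apply Lemma~\ref{private}(i) with $\kappa=2600k$ to every level. Either we find a safe nonedge, or $\nu(L_j,Y_j)<260000k$ for every level $j$.

In the latter case, order the vertices by increasing key, where the key of $v\in D$ is $d(v)$ and the key of $u\in C$ is $\lambda(u)+1/2$. By~\eqref{level}, this ordering and the set $C$ form a layering. Consider an initial segment of the ordering. An extra edge leaving it either lies inside $D$ or joins $L_j$ to $Y_j$, where $j$ is the least level of a high vertex outside the segment. So the width is at most $261300k$.

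\medskip
{\bf Case 2}: $\nu(D)>1300k$. By~\eqref{sizes}, $C\neq\emptyset$. Let $J$ be the largest level. Each vertex of $D-L_J$ is adjacent to all of $C$, so by~\eqref{sizes} it has at most $k-1$ neighbors in $D$.

Suppose that $|D-L_J|>k$. Then $D-L_J$ contains nonadjacent vertices $u$ and $v$. The set $M:=V(G)-N[u]$ satisfies $M\subseteq D$ and $|D-M|\leq k$, and
\[
|M|-|N(v)-M|\leq|D|-|C|\leq 2k.
\]
If $uv$ were not safe, then Lemma~\ref{path}(e) would give $\nu(D)\leq 7k$. So $uv$ is safe.

We may now assume that $|D-L_J|\leq k$, and so $|D|\leq J+2k$. Take $u\in C$ of level $J$, and a vertex $v$ of largest degree in $M(u)$. By~\eqref{top}, $d(v)\geq J-k$. Let
\[
U:=\{s\in C:\lambda(s)<J-k\},\qquad Y:=C-U.
\]
Then (F4) follows from~\eqref{level}. Property (F3) holds for the vertices of $Y$ because $J-k\geq|D|-3k$, and for the vertices of $D$ by~\eqref{sizes}.

If (F1) fails, then $uv$ is safe. Indeed, otherwise Lemma~\ref{path}(e) gives
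\[
\nu(D)\leq |D-M(u)|+3(J-|U|)\leq 2k+1200k.
\]

Finally, let $j$ be the least level of a vertex in $Y$, so that $Y=Y_j$. Since $|L_j|\geq j\geq J-k$, we have $|D-L_j|\leq 3k$. Apply Lemma~\ref{private}(ii) with $W=D-L_j$ and $\kappa=3k$. Either we find a safe nonedge, or $\nu(L_j,Y)<300k$. In the latter case (F2) holds.
\end{proof}

In a graph with a fork we delete almost all of $Y$ and start again. This multiplies the parameter by a constant, so we cannot afford to do it repeatedly. The point of the next proof is that a second fork yields a safe nonedge of the original graph.

\begin{lem}\label{fork}
Given a closed $k$-P\'osa graph $G$ with a $k$-fork, one can in polynomial time find either a safe nonedge of $G$ or a graph $G^*$ with a layering as in Theorem~\ref{struct}.
\end{lem}

\begin{proof}
Let $U,Y,u,v$ be the fork. By (F2) and K\H{o}nig's theorem, we can find a set $W\subseteq D\cup Y$ with $u\in W$ and $|W|\leq 303k$ that covers all edges between $D$ and $Y$. Set
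\[
A:=W\cap D,\qquad Z:=Y-W,\qquad h:=\left\lceil\frac{|D|+|U|}{2}\right\rceil+303k .
\]
Note that $N(Z)\subseteq C\cup A$.

\medskip
{\bf Step 1}: {\em We may assume that $Q:=\{x\in D-W: d(x)>h\}$ is a clique.}

We show that any nonedge $xy$ inside $Q$ is safe. Suppose not, and choose a hamiltonian path $P$ from $x$ to $y$ such that $P[Z]$ has as few components as possible. Each component has two neighbors on $P$, and they lie in $C\cup A$. At most one component has both neighbors in the clique $C$, since otherwise we could cut out one such component and insert it next to another. So there are at most $2|A|+1$ components. Hence the number of edges of $P$ with an end outside $Z$ is at most
\[
(n-|Z|-1)+(2|A|+1)\leq |D|+|U|+2|W|\leq 2h.
\]
Neither $x$ nor $y$ has a neighbor in $Z$, and $d(x)+d(y)>2h$. So some edge $ww^+$ of $P$ has $w\in N(y)$ and $w^+\in N(x)$. This contradicts Lemma~\ref{path}(a).

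\medskip
{\bf Step 2}: {\em We may assume that $U^+:=\{s\in U:\lambda(s)\geq h\}$ has fewer than $31000k$ vertices.}

Suppose that $|U^+|\geq 31000k$, and let $i$ be the least level of a vertex in $U^+$. Then $D-L_i-A\subseteq Q$. By Lemma~\ref{private}(ii) with $\kappa=303k$, either we find a safe nonedge or $\nu(L_i,Y_i)<30300k$.

In the latter case $uv$ is safe. Otherwise, consider a hamiltonian path from $v$ to $u$. We have $U^+\subseteq N(u)\cap N(v)$. By Lemma~\ref{path}(a) and (c), the predecessors of the vertices of $U^+$ form an independent subset of $D$. At most one of them is in $Q$, so all but $|A|+1$ of them are in $L_i$. Since $U^+\subseteq Y_i$, we obtain $\nu(L_i,Y_i)\geq |U^+|-|A|-1>30300k$, a contradiction.

\medskip
{\bf Step 3}: {\em Shrinking $Z$.}

This step is a matching reduction like the one behind the kernel in~\cite{JKN}. If $|Z|\leq 700k$, put $B:=Z$. Otherwise choose $A_2\subseteq A$ that maximizes $2|A_2|-|N(A_2)\cap Z|$, and let $A_1:=A-A_2$. Then $|N(A_2)\cap Z|\leq 2|A_2|$. By the maximality of $A_2$ and Hall's theorem, we can assign to each vertex of $A_1$ two of its neighbors in $Z-N(A_2)$, with no vertex assigned twice. All of this can be computed by bipartite matching. Choose $B\subseteq Z$ of size $700k$ that contains $N(A_2)\cap Z$ and all assigned vertices.

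In both cases let $G':=G-(Z-B)$. We claim that
\begin{equation}\label{equiv}
\text{\em $G$ is hamiltonian iff $G'$ is, and $G+uv$ is hamiltonian iff $G'+uv$ is.}
\end{equation}
We may assume that $B\neq Z$. Call a linear forest {\em good} if each of its edges meets $D$ and each vertex of $D$ has degree $2$ in it. In each of the four graphs, a good forest extends through the clique $C$ to a hamiltonian cycle. Conversely, since $|B|>|A|$, every hamiltonian cycle has an edge inside $C$, and deleting all such edges leaves a good forest.

So it suffices to turn a good forest of $G$ or $G+uv$ into one that avoids $Z-B$. Replace the edges between $A_1$ and $Z$ by edges to distinct assigned vertices. The assigned vertices have no neighbors in $D-A_1$, so each of them now has degree at most $1$. The new forest is good and avoids $Z-B$. This proves~\eqref{equiv}.

Let $n':=|V(G')|$ and $k':=33000k$. Then
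\begin{equation}\label{nprime}
n'\leq|D|+|U|+1003k.
\end{equation}
We also claim that
\begin{equation}\label{inner}
\text{\em $G'$ is $k'$-P\'osa, and the vertices of $U-U^+$ are high in $G'$.}
\end{equation}
This is clear if $G'=G$. Otherwise $n'\geq|D|+|U|+700k\geq 2h$, so each vertex of $U-U^+$ has degree at least $n'-h\geq n'/2$ in $G'$. The vertices of $D-W$ have the same degrees in $G'$ as in $G$. The remaining vertices of $G'$ lie in $U^+\cup W\cup B$, which has at most $32003k$ elements. This proves~\eqref{inner}.

\medskip
{\bf Step 4}: {\em The second round.}

Apply Lemma~\ref{three} to $G'$ with parameter $k'$. As long as it returns a safe nonedge, add this edge and repeat. We end with a graph $G''\supseteq G'$ on $V(G')$ that is hamiltonian if and only if $G$ is. If Lemma~\ref{three} returns a layering of $G''$, then its width is at most $3\cdot10^5k'<10^{10}k$, and we take $G^*:=G''$.

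So suppose that it returns a $k'$-fork of $G''$. Let $U_2\cup Y_2$ be the corresponding partition of the high vertices of $G''$, and let $D_2$ be the set of its other vertices. We will show that $uv$ is safe in $G$.

Let $m:=|D_2|-3k'$. A vertex of $D-W$ with degree at least $n'-m$ in $G$ is nonadjacent to fewer than $m$ other vertices in $G''$. By (F3) for $G''$, it lies in $U_2$. At most $n'-m+k$ vertices of $D$ have degree less than $n'-m$ in $G$. So, by~\eqref{nprime},
\[
|U_2\cap D|\geq |D|-|W|-(n'-m+k)\geq m-|U|-1307k.
\]
Together with (F1) for $G''$, this gives
\[
|U-U_2|\geq |U|-|U_2|+|U_2\cap D|\geq m-|U_2|-1307k>396k'.
\]
By~\eqref{inner}, $U\cap D_2\subseteq U^+$, and $|U^+|<k'$. Hence $|U\cap Y_2|>395k'$.

Now suppose that $G+uv$ is hamiltonian and $G$ is not. By~\eqref{equiv}, $G''$ is nonhamiltonian and has a hamiltonian path from $v$ to $u$. Every vertex of $U\cap Y_2$ is adjacent to both $u$ and $v$. By Lemma~\ref{path}(c), at most one of their predecessors lies in the clique $U_2\cup Y_2$, and the others lie in $D_2$. So $G''$ has a matching of size at least $395k'$ between $D_2$ and $Y_2$. This contradicts (F2).
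\end{proof}

{\em Proof of Theorem~\ref{struct}}.
Apply Lemma~\ref{three} to $G$, and apply Lemma~\ref{fork} if it returns a fork. We obtain either the required graph and layering, or a safe nonedge of $G$. In the latter case add this edge and repeat. The graph remains $k$-P\'osa with the same $k$, and there are at most $\binom n2$ repetitions. \hfill$\Box$

\section{Layered graphs and a proof of Theorem~\ref{main}}\label{sec:dp}

Fix a graph $G$ with a layering $(w_1,\ldots,w_n;C)$ of width at most $p$. Let $H$ be the spanning subgraph formed by the extra edges. A hamiltonian cycle may use many other edges, but we only need to count them.

A {\em plan} consists of a set $F\subseteq E(H)$ and nonnegative integers $a_i,b_i$ for $1\leq i\leq n$. With $c_0:=0$ and $c_i:=c_{i-1}-b_i+a_i$, we require that $c_n=0$ and that for all $i$,
\[
d_F(w_i)+a_i+b_i=2,\qquad b_i\leq c_{i-1},\qquad a_i=0\ \text{ if } w_i\notin C.
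\]
The {\em graph of the plan} has the vertices of $G$ and a new vertex $z_i$ for each $i$ with $c_i>0$. Its edges are those of $F$, together with $w_iz_i$ if $a_i>0$, $w_iz_{i-1}$ if $b_i>0$, and $z_{i-1}z_i$ if $c_{i-1}>b_i$.

The next proof uses a cycle patching argument in the style of Gilmore and Gomory~\cite{GG}.

\begin{lem}\label{plan}
$G$ is hamiltonian if and only if it has a plan whose graph is connected.
\end{lem}

\begin{proof}
Given a hamiltonian cycle, let $F$ be the set of its extra edges. Let $a_i$ and $b_i$ count its other edges from $w_i$ to later and to earlier vertices, respectively. This is a plan. Each cycle edge $w_iw_j\notin F$ with $i<j$ yields a path $w_iz_i\ldots z_{j-1}w_j$ in the graph of the plan, and every new vertex lies on such a path. So this graph is connected.

Conversely, take a plan whose graph is connected. Since $b_i\leq c_{i-1}$ and $c_n=0$, there is a multiset $R$ of pairs $(i,j)$ with $i<j$ in which exactly $a_i$ pairs start at $i$ and exactly $b_j$ pairs end at $j$. For each pair we have $w_i\in C$, so $w_iw_j\in E(G)$. These edges and $F$ form a $2$-regular multigraph on $V(G)$. Choose $R$ so that it has as few cycles as possible.

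Say that $(i,j)$ {\em spans} $r$ if $i\leq r<j$. Exactly $c_r$ pairs span $r$. If two of them, $(i,j)$ and $(i',j')$, were in different cycles, then replacing them by $(i,j')$ and $(i',j)$ would merge these cycles. So all pairs spanning $r$ lie in one cycle, and we assign $z_r$ to it.

If $c_{r-1}>b_r$, then some pair spans both $r-1$ and $r$. It follows that each edge of the graph of the plan joins two vertices belonging or assigned to the same cycle. Hence there is only one cycle. As $n\geq3$, it is a hamiltonian cycle of $G$.
\end{proof}

To search for a plan we use the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof. Write $\pi\vee\sigma$ for the finest common coarsening of two partitions.

\begin{thm}[\cite{BCKN}]\label{rank}
Given a family $\mathcal A$ of partitions of a set $S$, one can find in time $|\mathcal A|\,2^{O(|S|)}$ a subfamily $\mathcal A'$ of size at most $2^{|S|}$ with the following property. For every partition $\sigma$ of $S$, if $\pi\vee\sigma$ has a single block for some $\pi\in\mathcal A$, then the same holds for some $\pi\in\mathcal A'$.
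\end{thm}

{\em Proof of Theorem~\ref{main}}.
By Theorem~\ref{struct} and Lemma~\ref{plan}, it is enough to decide in time $2^{O(p)}n^{O(1)}$ whether there is a plan whose graph is connected.

We first build a path decomposition of $H$ that follows the ordering, by a standard uncrossing argument. An {\em $i$-separation} is a pair $(A,B)$ of vertex sets with $w_1,\ldots,w_i\in A$ and $w_{i+1},\ldots,w_n\in B$, such that $H$ has no edge between $A-B$ and $B-A$. Its {\em order} is $|A\cap B|$. By K\H{o}nig's theorem, an $i$-separation of minimum order can be found in polynomial time, and its order is at most $p$.

Let $(A',B')$ be a minimum $(i-1)$-separation and let $(A,B)$ be a minimum $i$-separation. Then $(A\cap A',B\cup B')$ is an $(i-1)$-separation and $(A\cup A',B\cap B')$ is an $i$-separation. Their orders add up to $|A\cap B|+|A'\cap B'|$, so both are minimum. Hence we can compute minimum $i$-separations $(A_i,B_i)$, for $0\leq i\leq n$, with $A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$. The sets $A_i\cap B_{i-1}$ are the bags of a path decomposition of $H$. The $i$th bag contains $w_i$ and is contained in
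\[
(A_{i-1}\cap B_{i-1})\cup(A_i\cap B_i)\cup\{w_i\},
\]
so it has at most $2p+1$ vertices. Add $w_n$ to every bag.

Now process the bags in order. Decide for one edge of $H$ at a time whether it is in $F$, in the first bag that contains both of its ends. At the $i$th bag also choose $a_i$ and $b_i$, subject to the rules for a plan. At any moment, the {\em boundary} consists of the current bag and, if the current counter $c_i$ is positive, the vertex $z_i$. A partial plan affects its completions only through the following data:
\begin{itemize}
\item the current counter, which is at most $2n$;
\item for each $w_r$ in the bag, the part of $d_F(w_r)+a_r+b_r$ chosen so far, which is at most $2$;
\item the partition of the boundary into the components of the graph built so far.
\end{itemize}
We discard a partial plan if a vertex leaves the bag with a total other than $2$, or if a component no longer meets the boundary. The latter is justified because $w_n$ is always in the boundary.

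The first two items take at most $(2n+1)3^{2p+2}$ values. For each value, the possible future choices are the same. Whether they make the graph connected depends only on the join of the recorded partition with the partition that they induce on the boundary. So after each decision we may use Theorem~\ref{rank} to keep only $2^{O(p)}$ partitions for each value.

At the end we accept if some record has $c_n=0$, all totals equal to $2$, and a partition with one block. There are $O(n^2)$ decisions, so the running time is $2^{O(p)}n^{O(1)}$. \hfill$\Box$

\medskip
{\em Proof of Corollary~\ref{cover}}.
For $1\leq q\leq n$, the set $V(G)$ can be partitioned into at most $q$ paths if and only if the join of $G$ and $K_q$ is hamiltonian. For $j<(n+q)/2$, a vertex of degree at most $j$ in the join is a vertex of degree at most $j-q<n/2$ in $G$. So the join is $k$-P\'osa, and we can apply Theorem~\ref{main} for each $q$. \hfill$\Box$

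\section{Discussion and proof of Theorem~\ref{lower}}\label{sec:lower}

Under the hypothesis of Theorem~\ref{JKN}(a), all of the difficulty is concentrated on $O(k)$ vertices. In a $k$-P\'osa graph, each of many levels can carry its own hard instance. This is why there is no polynomial kernel.

\medskip
{\em Proof of Theorem~\ref{lower}}.
Every $n$-vertex graph is $n$-P\'osa. Under the Exponential Time Hypothesis, hamiltonicity cannot be decided in time $2^{o(n)}$~\cite{IPZ}. This gives (i).

For (ii), consider the following problem. The input is a bipartite graph without isolated vertices, with parts $A$ and $B$ of the same size $N$, and vertices $s\in B$ and $t\in A$. The question is whether there is a hamiltonian path from $s$ to $t$. This problem is NP-complete, by splitting a vertex in an instance of the hamiltonian cycle problem for bipartite graphs~\cite{Kri}. By the AND-cross-composition theorem~\cite{BJK,Dru}, it suffices to do the following in polynomial time: given $m\geq2$ instances with the same $N$, construct a $3N$-P\'osa graph that is hamiltonian if and only if all $m$ answers are positive.

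Let the $i$th {\em block} consist of three disjoint copies of the $i$th instance. List all $3m$ copies block by block, and join the vertex $t$ of each copy to the vertex $s$ of the next copy by a {\em link}. Let $A^*$ and $B^*$ be the unions of the parts $A$ and of the parts $B$. Make $B^*$ a clique. Finally, join each vertex of $B^*$ to all vertices of $A^*$ in later blocks, and call these edges {\em long}.

The resulting graph has $n=6mN$ vertices. The vertices of $B^*$ have degree at least $n/2$. The $3N$ vertices of $A^*$ in the $i$th block have degree at least $3N(i-1)$. So the graph is $3N$-P\'osa.

If all answers are positive, then the $3m$ paths, the links and one long edge form a hamiltonian cycle.

Conversely, take a hamiltonian cycle. Since $A^*$ is independent and has $n/2$ vertices, the cycle uses no edge inside $B^*$. The union of the first $i$ blocks has equally many vertices in $A^*$ and in $B^*$. So the cycle leaves it along equally many links and long edges, and hence along at most one long edge. Thus at most two long edges of the cycle meet any given block, and one of the three copies in the block meets none. The cycle can enter and leave this copy only through the links at $s$ and $t$. So the copy has a hamiltonian path from $s$ to $t$. \hfill$\Box$

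\section{A comment and two questions}\label{sec:end}

\begin{itemize}
\item A maximal nonhamiltonian graph has no safe nonedge. So by Lemma~\ref{three}, every maximal nonhamiltonian $k$-P\'osa graph has a layering of width $O(k)$ or a $k$-fork. The two outcomes generalize the two sharpness examples: $H_{n,d}$ has a layering of width $0$, and $K'_{n,d}$ has a $1$-fork when $d>401$.

\item Does Theorem~\ref{main} hold under the weaker assumption that $d_i\geq\min\{i,n/2\}-k$ for all $i$? This would also contain Theorem~\ref{JKN}(b). Our proof needs the large clique given by~\eqref{sizes}, and such a graph may have no high vertices.

\item Is hamiltonicity fixed-parameter tractable for graphs that miss Chv\'atal's condition by at most $k$? In such graphs~\eqref{rigid} can fail, so Lemma~\ref{private} does not apply.
\end{itemize}

\end{document}
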